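\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tv}[1]{[\![#1]\!]}

\title{Norm Ultrapowers of the Hyperfinite II$_1$ Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the norm ultrapower of a II$_1$ factor with its tracial ultrapower. Our main result is that the hyperfinite II$_1$ factor $R$ is determined by its norm ultrapower: a von Neumann algebra with separable predual which is elementarily equivalent to $R$ as a C$^*$-algebra is isomorphic to $R$. We also obtain the following.
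(1) A non-hyperfinite II$_1$ factor with the same tracial theory as $R$ never embeds unitally into a norm ultrapower of $R$.
(2) There are elementarily equivalent II$_1$ factors which are not elementarily equivalent as C$^*$-algebras. This answers a question from Kunnawalkam Elayavalli's list of problems on ultraproducts.
(3) Every injective semifinite factor with separable predual is determined by its norm ultrapower among the von Neumann algebras with separable predual.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper asks how much of a von Neumann algebra can be recovered from its ultrapower. A II$_1$ factor has two ultrapowers, and the answer depends on which one is used. We first review what is known about each.

Let $M$ be a II$_1$ factor with trace $\tau$, and let $\cU$ be an ultrafilter on a set $I$. The {\it tracial ultrapower} $M^{\cU}$ is the quotient of $\ell^\infty(I,M)$ by the families which tend to $0$ in the norm $\|x\|_2=\tau(x^*x)^{1/2}$. It has been a basic tool since McDuff's work on central sequences \cite{McDuff} and Connes' classification of injective factors \cite{Connes}. Two II$_1$ factors are {\it elementarily equivalent}, written $M\equiv N$, if $M^{\cU}\cong N^{\cV}$ for some ultrafilters $\cU,\cV$. By the Keisler--Shelah theorem, this means that they have the same first-order theory in the tracial language of Farah, Hart and Sherman \cite{FHS2}. Boutonnet, Chifan and Ioana \cite{BCI} found continuum many such theories, and Peterson \cite{Peterson} recently found continuum many among factors without property Gamma. However, the tracial ultrapower never determines the factor. Every II$_1$ factor is elementarily equivalent to continuum many non-isomorphic factors with separable predual \cite{FHS3}. In particular, it does not detect hyperfiniteness.

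The {\it norm ultrapower} $M_{\cU}$ is the quotient of $\ell^\infty(I,M)$ by the families which tend to $0$ in operator norm. We write $M\equiv_{\mathrm{C}^*}N$ if $M_{\cU}\cong N_{\cV}$ for some $\cU,\cV$. This is elementary equivalence in the language of C$^*$-algebras \cite{FHS2,Munster}. For II$_1$ factors it is well known to imply $M\equiv N$, because Dixmier averaging recovers the trace from the norm. The converse is Problem 46 in the list of Kunnawalkam Elayavalli \cite{KE}.

\begin{question}\label{q:KE}
Are there II$_1$ factors $M,N$ with $M\equiv N$ but $M\not\equiv_{\mathrm{C}^*}N$?
\end{question}

We show that for the hyperfinite factor $R$ the two relations are as far apart as possible. {\it If $M$ is a von Neumann algebra with separable predual and $M\equiv_{\mathrm{C}^*}R$, then $M\cong R$} (Theorem \ref{thm:main}). Thus every non-hyperfinite $N\equiv R$ answers Question \ref{q:KE}.

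We now describe the sections, together with the earlier ideas used in each.

In \S\ref{sec:background} we fix notation and collect facts about ultrapowers, formulas and finite groups. Among them is the stability theorem of Gowers--Hatami \cite{GH} and De Chiffre--Ozawa--Thom \cite{DOT}.

In \S\ref{sec:obstruction} we consider a finitely presented group $\Lambda$ and an element $w\in\Lambda$. There are approximate actions of $\Lambda$ on finite sets in which $w$ moves most points (Proposition \ref{prop:models}). Nevertheless, $w$ has trace $1$ in every representation of $\Lambda$ in $R_{\cV}$ (Theorem \ref{thm:obstruction}). The argument plays a Kazhdan subgroup which is conjugated properly into itself against the finiteness of a C$^*$-algebra. This mechanism is not ours. As far as we know it comes from the non-MF groups in \cite{Eckhardt}, which build on the non-sofic groups found in 2026 by OpenAI and by Kun and Thom. We observe that semidiscreteness allows one to replace matrix algebras by $R$.

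This already separates $R$ from $R^{\cU}$, for a free ultrafilter $\cU$ on $\mathbb N$. The difficulty is to treat an arbitrary non-hyperfinite $N\equiv R$. Such a factor need not be saturated, so approximate solutions of the relations of $\Lambda$ do not by themselves give an exact solution. Indeed, $R$ has approximate solutions too.

In \S\ref{sec:finite} we develop the tools for this. One tracial formula, with parameters, gives the distance to any finite subgroup of the unitary group of $R$ (Proposition \ref{prop:distance}). Here we use spectral gap to define a matrix subalgebra, as Farah, Jekel and Pi do \cite{FJP}. We recognize group elements through the comultiplication, as Ioana, Popa and Vaes do \cite{IPV}. Parameters which satisfy the group axioms up to a fixed small error turn out to define an exact group. For symmetric groups, the permutation representation can then be defined to any precision (Theorem \ref{thm:natural}). The idea of recognizing finite groups inside a metric ultraproduct appears in work of Alekseev and Thom \cite{AT1}; see also \cite{AT2}.

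In \S\ref{sec:models} we show that every non-hyperfinite $N\equiv R$ defines an infinite group with the first-order properties of the finite symmetric groups. This yields an exact representation of $\Lambda$ in $N$ which is non-trivial on $w$ (Theorem \ref{thm:exact}).

In \S\ref{sec:main} we deduce the main theorem and extend it to the other injective semifinite factors (Corollary \ref{cor:semifinite}).

\section{Background and Notation}\label{sec:background}
Ultrafilters may live on arbitrary sets. The unitary group of $A$ is $U(A)$, and $[x,y]=xy-yx$. If $B$ is a von Neumann subalgebra of a II$_1$ factor, $E_B$ is the trace-preserving conditional expectation onto $B$. For tuples of unitaries we put $d(y,y')=\max_j\|y_j-y_j'\|_2$, and $\dist$ refers to this metric unless stated otherwise. The metric is complete and bounded by $2$.

We call a II$_1$ factor {\it hyperfinite} if each finite subset can be approximated in $\|\cdot\|_2$ by a finite-dimensional $*$-subalgebra. With separable predual, such a factor is isomorphic to $R$ \cite{MvN}.

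\subsection{Norm Ultraproducts}
The norm ultraproduct of C$^*$-algebras $A_i$ is written $\prod_{\cU}A_i$. Its projections and unitaries lift to families of projections and unitaries. A unital C$^*$-algebra is {\it finite} if all its isometries are unitary. For a II$_1$ factor $M$ we put $\tau_{\cU}((x_i))=\lim_{\cU}\tau(x_i)$. The following facts are standard.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[{\rm(1)}] For unital $A_i$, the algebra $\prod_{\cU}A_i$ is finite if and only if $A_i$ is finite for $\cU$-almost all $i$.
\item[{\rm(2)}] A von Neumann algebra $M$ is a factor if and only if $M_{\cU}$ has trivial center.
\item[{\rm(3)}] If $M,N$ are {\rm II}$_1$ factors and $M\equiv_{\mathrm{C}^*}N$, then $M\equiv N$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) A family of non-unitary isometries gives a non-unitary isometry. Conversely, if $A_i$ is finite and $\|v_i^*v_i-1\|<1$, then $v_i|v_i|^{-1}$ is unitary. Hence $\|v_iv_i^*-1\|=\|v_i^*v_i-1\|$.

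(2) The center of $M$ is central in $M_{\cU}$. In a factor, Dixmier's theorem bounds the norm distance from $x$ to the scalars by $\sup_{u\in U(M)}\|[x,u]\|$. This gives the other direction.

(3) Let $h\in M$ be a self-adjoint contraction and let $n\ge1$. Choose a partition of unity $e_1,\dots,e_n$ by projections of trace $1/n$ commuting with $h$, and numbers $-1=t_0\le\dots\le t_n=1$, such that $t_{j-1}e_j\le he_j\le t_je_j$. If a unitary $u$ permutes the $e_j$ cyclically, then
\[\Big\|\frac1n\sum_{j=1}^nu^jhu^{-j}-\tau(h)1\Big\|\le\frac2n.\]
The bound is independent of $h$, so $\tau_{\cU}$ is the only tracial state on $M_{\cU}$. An isomorphism $M_{\cU}\cong N_{\cV}$ therefore preserves the traces, and it descends to $M^{\cU}\cong N^{\cV}$.
\end{proof}

\subsection{Tracial Formulas}
All our variables range over unitaries. A {\it formula} is built from the real and imaginary parts of $\tau(v(x_1,\dots,x_k))$, for group words $v$, by applying continuous real functions and the operations $\sup_x$ and $\inf_x$ finitely many times. For example, $\|P(x)\|_2$ is a formula for each $*$-polynomial $P$. A {\it sentence} is a formula without free variables. Since unitaries lift, \L o\'s' theorem shows that a sentence has the same value in $M$ and in $M^{\cU}$. Hence it has the same value in elementarily equivalent factors.

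We mostly use this in the following form, which we call {\it transfer}. Let $N\equiv R$, and let $f,g$ be formulas. If the implication
\[g(x)>0\ \Longrightarrow\ f(x)\le0\]
holds for all tuples in $R$, then it holds for all tuples in $N$. Indeed, it says that $\sup_x\min(g(x),f(x))\le0$.

\subsection{Representations of Finite Groups}
Let $M$ be a II$_1$ factor and $B\subset M$ a finite-dimensional unital $*$-subalgebra. Then $(B'\cap M)'\cap M=B$, so $E_B(x)$ lies in the closed convex hull of $\{zxz^*;\ z\in U(B'\cap M)\}$. For $x\in U(M)$ we have
\begin{equation}\label{eq:bicomm}
\|x-E_B(x)\|_2\le\sup_{z\in U(B'\cap M)}\|[x,z]\|_2,\qquad \dist(x,U(B))\le2\|x-E_B(x)\|_2.
\end{equation}
The second inequality holds because a unitary polar part of $E_B(x)$ is a unitary closest to $E_B(x)$.

Let $G$ be a finite group. A {\it representation} of $G$ in $M$ is a homomorphism $\pi\colon G\to U(M)$. Its {\it weights} are the numbers $m_\nu=\tau(\pi(z_\nu))$, where $z_\nu$ runs over the minimal central projections of $\mathbb CG$. Every probability vector occurs. Two representations are unitarily conjugate exactly when they have the same weights, or equivalently the same character $\tau\circ\pi$. Given $\pi$ and a probability vector $m'$, there is a representation $\pi'$ with weights $m'$ such that
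\begin{equation}\label{eq:weights}
\|\pi(g)-\pi'(g)\|_2^2\le2\sum_\nu|m_\nu-m'_\nu|,\qquad g\in G.
\end{equation}
To see this, keep $\pi$ on a projection in $\pi(G)'\cap M$ whose part under $\pi(z_\nu)$ has trace $\min(m_\nu,m'_\nu)$, and redefine it on the complement.

The next lemma is a form of the stability theorem of \cite{GH,DOT}. We include the proof, since we need a representation in $M$ itself.

\begin{lemma}\label{lem:ulam}
Let $G$ be a finite group and $M$ a {\rm II}$_1$ factor. Suppose that $\rho\colon G\to U(M)$ satisfies $\|\rho(g)\rho(h)-\rho(gh)\|_2\le\eta$ for all $g,h$. Then there is a representation $\pi$ of $G$ in $M$ with $\|\pi(g)-\rho(g)\|_2\le33\eta$ for all $g$.
\end{lemma}
\begin{proof}
We work in $M\otimes\mathbb B(\ell^2G)$ with the trace $T=\tau\otimes\operatorname{Tr}$ and its $2$-norm. Identify $M$ with the corner given by $e=1\otimes e_{1,1}$, and let $\lambda$ be the left regular representation on the second leg. Put
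\[v=|G|^{-1/2}\sum_h\rho(h)^*\otimes e_{h,1},\qquad P=vv^*.\]
Then $v^*v=e$ and $\|\lambda_gv-v\rho(g)\|_2\le\eta$. So the average $k$ of the projections $\lambda_gP\lambda_g^*$ satisfies $\|k-P\|_2\le2\eta$.

The projection $Q_0=1_{[1/2,1]}(k)$ commutes with $\lambda(G)$ and is a projection closest to $k$. Hence $\|Q_0-P\|_2\le4\eta$, and $|T(Q_0)-1|\le\|Q_0-P\|_2^2\le16\eta^2$. The commutant of $\lambda(G)$ in $M\otimes\mathbb B(\ell^2G)$ is diffuse. By enlarging or shrinking $Q_0$ in it, we get a projection $Q$ commuting with $\lambda(G)$ such that $T(Q)=1$ and $\|Q-P\|_2\le8\eta$.

Write $Qv=u|Qv|$ with $u^*u=e$ and $uu^*=Q$. Since $(e-|Qv|)^2\le v^*(1-Q)v$, we have $\|u-v\|_2\le2\|v-Qv\|_2\le16\eta$. Then $\pi(g)=u^*\lambda_gu$ is a representation, and
\[\|\pi(g)-\rho(g)\|_2\le\|\lambda_gu-u\rho(g)\|_2\le33\eta.\qedhere\]
\end{proof}

\subsection{A Kazhdan Group}
Throughout, $\Gamma=\Z^3\rtimes SL_3(\Z)$, and $S$ is a fixed finite generating set. This group is finitely presented and has property (T) \cite{BHV}. We use two consequences. First, there is a constant $C$ such that
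\begin{equation}\label{eq:T}
\sup_{\gamma\in\Gamma}\|\kappa(\gamma)\xi-\xi\|\le C\sum_{\gamma\in S}\|\kappa(\gamma)\xi-\xi\|
\end{equation}
for every unitary representation $\kappa$ and every vector $\xi$. Second, the full group C$^*$-algebra contains the {\it Kazhdan projection} \cite{AW}. Its image in any unitary representation is the projection onto the invariant vectors.

\section{An Obstruction in the Norm Ultrapower of $R$}\label{sec:obstruction}
Let $\alpha$ be the endomorphism $(v,A)\mapsto(2v,A)$ of $\Gamma$. Let $\gamma_0=(v_0,1)$, where $v_0=(1,0,0)$. We put
\[\Lambda=\big\langle\Gamma,t,b\ \big|\ t\gamma t^{-1}=\alpha(\gamma),\ \ b\alpha(\gamma)=\alpha(\gamma)b\ \ (\gamma\in S)\big\rangle,\qquad w=b\gamma_0b^{-1}\gamma_0^{-1}.\]
The two relations then hold for all $\gamma\in\Gamma$. Together with a finite presentation of $\Gamma$ on $S$, they give a finite presentation of $\Lambda$, which we fix. Let $m=|S|+2$ be the number of generators.

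\begin{theorem}\label{thm:obstruction}
For every ultrafilter $\cV$ and every homomorphism $\theta\colon\Lambda\to U(R_{\cV})$, we have $\tau_{\cV}(\theta(w))=1$.
\end{theorem}
\begin{proof}
The C$^*$-algebra $A=R\otimes_{\min}R^{\rm op}$ has the faithful trace $\tau\otimes\tau$. So $A$ is finite, and so is $A_{\cV}$ by Lemma \ref{lem:basic}. Lift each $\theta(g)$ to a family of unitaries $\theta_i(g)$. Then
\[\tilde\theta(g)=\big(\theta_i(g)\otimes(\theta_i(g)^*)^{\rm op}\big)_i\]
defines a homomorphism $\Lambda\to U(A_{\cV})$. Let $P,Q\in A_{\cV}$ be the images of the Kazhdan projection under $\tilde\theta|_\Gamma$ and $\tilde\theta\circ\alpha$.

In any unital representation of $A_{\cV}$, the projections $P$ and $Q$ map onto the vectors fixed by $\Gamma$ and by $\alpha(\Gamma)$, respectively. Thus $P\le Q$. On the other hand, $Q=uPu^*$ for $u=\tilde\theta(t)$. Hence $u^*Q+(1-Q)$ is an isometry with range projection $P+1-Q$. By finiteness, $P=Q$.

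Since $R$ is semidiscrete, left and right multiplication define a representation of $A$ on $L^2(R)$ \cite{EL}. Therefore $A_{\cV}$ acts on the Hilbert space ultrapower of $L^2(R)$, and $\tilde\theta(g)$ acts by conjugation with $(\theta_i(g))_i$. The vector $(\theta_i(b))_i$ is fixed by $\alpha(\Gamma)$. As $P=Q$, it is fixed by $\gamma_0$. This means that $\theta(\gamma_0b\gamma_0^{-1})-\theta(b)$ has $2$-norm zero, so $\tau_{\cV}(\theta(w))=1$.
\end{proof}

There is no such obstruction for the Hamming metric. For a permutation $g$ of a finite set, let $\fix(g)$ be the proportion of its fixed points. For an $m$-tuple $\sigma$ of permutations, indexed by the generators of $\Lambda$, let $E(\sigma)$ be the set of points moved by $r(\sigma)$ for at least one defining relator $r$.

\begin{proposition}\label{prop:models}
For every $l\ge1$ there is $n_l$ with the following property. For all $n\ge n_l$, some $\sigma\in\Sym(n)^m$ satisfies $\fix(w(\sigma))\le\frac12$ and $|E(\sigma)|\le n/l$.
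\end{proposition}
\begin{proof}
We may assume that $l\ge3$. Let $Y=(\Z/2^l\Z)^3\times\{0,\dots,l-1\}$, and call the second coordinate the level. Let $\Gamma$ act by
\[(v,A)(x,k)=(2^kv+Ax,\,k).\]
Put $t^{-1}(x,k)=(x,k+1)$, with levels taken modulo $l$. Put
\[b(x,k)=\big((1+2^{l-k-1})x,\,k\big),\qquad k\le l-2,\]
and let $b$ fix the last level pointwise.

Let $k\le l-2$. The element $\alpha(\gamma)$ acts on level $k$ as $\gamma$ acts on level $k+1$. So $t\gamma t^{-1}=\alpha(\gamma)$ holds on level $k$. On this level $b$ commutes with $SL_3(\Z)$ and with the translations by $2^{k+1}\Z^3$, hence with $\alpha(\Gamma)$. Finally, $w$ acts there as the translation by $2^{l-1}v_0\ne0$.

Thus all relators fix, and $w$ moves, every point outside the last level. For large $n$, take $\lfloor n/|Y|\rfloor$ copies of $Y$, and let all generators fix the remaining points.
\end{proof}

\section{Finite Groups in the Tracial Theory of $R$}\label{sec:finite}
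\subsection{The Distance to a Finite Subgroup}
\begin{proposition}\label{prop:distance}
For each $r\ge1$ there is a formula $D_r(y;p)$, where $y=(y_1,\dots,y_r)$ and $p$ is a finite tuple, with the following properties.
\begin{itemize}
\item[{\rm(1)}] In every {\rm II}$_1$ factor and for every $p$, the function $D_r(\cdot\,;p)$ is non-negative and $1$-Lipschitz.
\item[{\rm(2)}] For every finite subgroup $F\subset U(R)^r$ there is $p$ in $R$ such that $D_r(y;p)=\dist(y,F)$ for all $y\in U(R)^r$.
\item[{\rm(3)}] For every $p$ in $R$ and $\varepsilon>0$ there is a compact set $Z\subset U(R)^r$ such that $\dist(y,Z)\le D_r(y;p)+\varepsilon$ for all $y\in U(R)^r$.
\end{itemize}
\end{proposition}
\begin{proof}
The tuple $p$ consists of variables $c_i$ $(1\le i\le2|S|)$, $\Omega$, $\Sigma$, and $V_j,u_j$ $(1\le j\le r)$. Define
\begin{align*}
\beta_1(x)&=\sup_z\Big(\|[x,z]\|_2-2C\sum_i\|[c_i,z]\|_2\Big),\\
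\beta_2(x)&=\|\Omega x\Omega^*-x\Sigma x\Sigma^*\|_2,\\
f(x)&=\big(u_jx^*V_jxV_j^*u_j^*\big)_{j=1}^r,\\
D_r(y;p)&=\inf_x\big(d(y,f(x))+16\beta_1(x)+2\beta_2(x)\big).
\end{align*}
Taking $z=1$ shows that $\beta_1\ge0$, and (1) follows. Note that $f$ is $2$-Lipschitz and $\beta_2$ is $3$-Lipschitz.

For (3), choose a matrix subfactor $B\subset R$ with $4C\sum_i\|c_i-E_B(c_i)\|_2\le\varepsilon/4$. By (\ref{eq:bicomm}), $\dist(x,U(B))\le2\beta_1(x)+\varepsilon/2$ for all $x\in U(R)$. So $Z=f(U(B))$ works.

We prove (2) in three steps. Put $n=|F|$ and $G=F\times F\times F$. Let $(\pi_1,\dots,\pi_r)\colon G\to F$ be the projection onto the first factor. Write $R=B_1\otimes B_2\otimes R_0$, where $B_1=B_2=\mathbb B(\ell^2G)$ and $R_0$ is a II$_1$ factor. Let $\lambda_g\in B_1$ be the left regular representation, and let $e_h\in B_1$ be the diagonal matrix units.

\medskip\noindent\textbf{Step 1.} We choose $(c_i)$ so that $\beta_1$ vanishes on $U(B_1)$ and $\dist(x,U(B_1))\le2\beta_1(x)$ for all $x$.

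Identify $G$ with $(\Z/n\Z)^3$ as a set. Let $\kappa_1\colon\Gamma\to U(B_1)$ come from the affine action, and let $\kappa_2$ be its conjugate by the Fourier transform. Let the $c_i$ list $\kappa_1(\gamma)$ and $\kappa_2(\gamma)$ for $\gamma\in S$. The products of translations $\kappa_1(v)\kappa_2(v')$ are the Weyl operators, and the average of the conjugations by them is $E_{B_1'\cap R}$. Applying (\ref{eq:T}) to $\operatorname{Ad}\kappa_1$ and $\operatorname{Ad}\kappa_2$ on $L^2(R)$, we get
\[\|z-E_{B_1'\cap R}(z)\|_2\le C\sum_i\|[c_i,z]\|_2,\qquad z\in R.\]
Hence $\beta_1=0$ on $U(B_1)$. The other assertion follows from (\ref{eq:bicomm}), by restricting $z$ to $U(B_1'\cap R)$.

\medskip\noindent\textbf{Step 2.} We choose $\Omega,\Sigma$ so that $\beta_2$ vanishes on $\lambda(G)$ and
\begin{equation}\label{eq:grouplike}
\dist(x,\lambda(G))\le8\beta_1(x)+\beta_2(x),\qquad x\in U(R).
\end{equation}

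Let $\Omega=\sum_he_h\otimes\lambda_h\in B_1\otimes B_2$, and let $\Sigma\in B_1\otimes B_2$ be the flip. Write $x\in U(B_1)$ as $\sum_gx_g\lambda_g$ with $x_g$ diagonal, so that $\sum_g\|x_g\|_2^2=1$. Then $\Omega x\Omega^*=\sum_gx_g\lambda_g\otimes\lambda_g$ and $x\Sigma x\Sigma^*=x\otimes x$. Therefore
\[\beta_2(x)^2=2-2\sum_g\|x_g\|_2^2\re\tau(x^*\lambda_g)=\sum_g\|x_g\|_2^2\,\|x-\lambda_g\|_2^2.\]
Thus $\beta_2(\lambda_g)=0$, and $\dist(x,\lambda(G))\le\beta_2(x)$ on $U(B_1)$. For general $x$, pass to an element of $U(B_1)$ within distance $2\beta_1(x)$. This gives (\ref{eq:grouplike}).

\medskip\noindent\textbf{Step 3.} We choose $V_j,u_j$ so that $f(\lambda(G))=F$.

There is a representation $\pi_j^0$ of $G$ in $R_0$ with the same weights as $\pi_j$. Take $u_j\in U(R)$ with $\pi_j=u_j\pi_j^0u_j^*$, and put $V_j=\sum_he_h\pi_j^0(h)$. Then
\[\lambda_g^*V_j\lambda_gV_j^*=\sum_he_h\pi_j^0(gh)\pi_j^0(h)^*=\pi_j^0(g),\]
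so $f(\lambda(G))=F$.

Taking $x\in\lambda(G)$ in the definition of $D_r$ gives $D_r(y;p)\le\dist(y,F)$. The reverse inequality follows from (\ref{eq:grouplike}), since $f$ is $2$-Lipschitz.
\end{proof}

\subsection{Codes for Groups}
In a factor $N\equiv R$ we cannot expect parameters which satisfy the group axioms exactly. We now show that a fixed small error does no harm.

For a pair $a=(p,p')$ of parameter tuples, write $D=D_1(\cdot\,;p)$ and $D'=D_1(\cdot\,;p')$. Let the formula $\delta(a)\ge0$ be the maximum of the following quantities, where (C1) and (C2) are taken both for $D$ and for $D'$.
\begin{itemize}
\item[(C1)] $\sup_y\inf_{y'}\max\big(D(y'),\ \|y-y'\|_2-D(y)\big)$.
\item[(C2)] $D(1)$ and $\sup_{y,y'}\big(D(y^*y')-D(y)-D(y')\big)$.
\item[(C3)] $\sup_{y,y'}\big(\min(\|y-y'\|_2,\ 1-\|y-y'\|_2)-D(y)-D(y')\big)$.
\item[(C4)] $\sup_y\big(D(y)-D'(y)\big)$.
\end{itemize}
Suppose that $D$ and $D'$ are the distances to finite groups $F\supset F'$, and that distinct elements of $F$ are at distance at least $1$. Then $\delta(a)=0$.

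\begin{definition}
Put $\eta_0=10^{-5}$. A tuple $a$ in a II$_1$ factor $M$ is a {\it code} if $\delta(a)<\eta_0$. For a code $a$ we set $X_a=\{y\in U(M);\ D(y)\le\frac1{100}\}$.
\end{definition}

\begin{lemma}\label{lem:code}
Let $a$ be a code in $M$, and let $\delta(a)<\eta\le\eta_0$.
\begin{itemize}
\item[{\rm(1)}] The relation $\|y-y'\|_2<\frac12$ is an equivalence relation on $X_a$. Equivalent elements are at distance at most $D(y)+D(y')+\eta$, and inequivalent ones at distance at least $0.97$. Each class $g$ contains an element $\rho(g)$ with $D(\rho(g))<\eta$.
\item[{\rm(2)}] The set $G_a$ of classes is a group under $gh=[\rho(g)\rho(h)]$. The product does not depend on $\rho$ or $\eta$, and $\|\rho(g)\rho(h)-\rho(gh)\|_2\le7\eta$.
\item[{\rm(3)}] On each class, either $D'\le\frac1{50}$ everywhere or $D'>\frac1{10}$ everywhere. The classes of the first kind form a subgroup $H_a$.
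\item[{\rm(4)}] If $M=R$, then $G_a$ is finite.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By (C3), the distance of $y,y'\in X_a$ is either at most $D(y)+D(y')+\eta<0.03$, or at least $0.97$. The last assertion follows from (C1).

(2) By (C2), $D(\rho(g)^*)\le3\eta$, and hence $D(\rho(g)\rho(h))\le5\eta$. So the product is defined, and (1) gives the estimate. Another choice of $\rho$ or $\eta$ changes $\rho(g)\rho(h)$ by at most $6\eta_0$, which does not change its class. Both $\rho((gh)k)$ and $\rho(g(hk))$ are within $14\eta$ of $\rho(g)\rho(h)\rho(k)$, so the product is associative. In the same way, $[1]$ is a unit and $[\rho(g)^*]$ is an inverse of $g$.

(3) Suppose that $y\in X_a$ and $D'(y)\le\frac1{10}$. By (C1) for $D'$ and by (C4), there is $y'$ with $\|y-y'\|_2<0.11$, $D'(y')<\eta$ and $D(y')<2\eta$. It lies in the class of $y$. Every member of this class is within $\frac1{100}+3\eta$ of $y'$, so $D'\le\frac1{50}$ on the class.

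By (C2), $[1]\in H_a$. Given $g,h\in H_a$, choose members $y,y'$ of these classes with $D'(y),D'(y')<\eta$. Then $D'(y^*y')<3\eta$ and $D(y^*y')<4\eta$. The class $k$ of $y^*y'$ therefore lies in $H_a$. Since $\|\rho(g)\rho(k)-\rho(h)\|_2\le14\eta$, we have $k=g^{-1}h$.

(4) By Proposition \ref{prop:distance}\,(3), all $\rho(g)$ are within $2\eta$ of one compact set. They are $0.97$-separated, so there are finitely many.
\end{proof}

To avoid confusion with tracial formulas, we use the word {\it statement} for a classical first-order formula about a group $G$ with a distinguished subgroup $H$. A statement may quantify over $Y=G/H$ and refer to the action of $G$ on $Y$, because $gH=g'H$ means $g^{-1}g'\in H$.

Fix a continuous function $\chi\colon[0,\infty)\to[0,1]$ which is $1$ on $[0,\frac1{200}]$ and $0$ on $[\frac1{100},\infty)$. Put $\chi_a(y)=\chi(D(y))$.

\begin{lemma}\label{lem:translate}
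For every statement $\psi(g_1,\dots,g_k)$ there is a $[0,1]$-valued formula $\tv{\psi}(y_1,\dots,y_k;a)$ with the following property. Let $a$ be a code in any {\rm II}$_1$ factor, and let $y_1,\dots,y_k\in X_a$. Then the value is $1$ if $\psi([y_1],\dots,[y_k])$ holds in $(G_a,H_a)$, and $0$ otherwise.
\end{lemma}
\begin{proof}
Every statement is equivalent to one whose atomic parts have the form $g_1=g_2$, $g_1g_2=g_3$ or $g_1\in H$. By Lemma \ref{lem:code}, the numbers $\|y_1-y_2\|_2$ and $\|y_1y_2-y_3\|_2$ are at most $0.04$ when the corresponding equation holds, and at least $0.9$ when it fails. Part (3) of that lemma gives a similar gap for $D'(y_1)$. So the atomic statements are handled by continuous cut-off functions. Then we put
\[\tv{\neg\psi}=1-\tv{\psi},\qquad\tv{\psi\wedge\psi'}=\tv{\psi}\tv{\psi'},\qquad\tv{\exists g\,\psi}=\sup_y\chi_a(y)\tv{\psi}(y).\]
The last definition is correct because $\chi_a$ vanishes outside $X_a$ and takes the value $1$ on some member of each class.
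\end{proof}

\begin{definition}
Let $\psi_0$ be the statement that $G$ acts faithfully on $G/H$ and induces every transposition of $G/H$. A code $a$ is {\it symmetric} if $(G_a,H_a)$ satisfies $\psi_0$. In this case we put $Y_a=G_a/H_a$. A {\it marked code} is a pair $(a,s)$, where $a$ is a symmetric code and $s=(s_1,\dots,s_m)$ satisfies $D(s_i)<\frac1{200}$ for all $i$. We write $[s]=([s_1],\dots,[s_m])$.
\end{definition}

\begin{remark}\label{rem:pseudofinite}
A tuple $a$ is a symmetric code exactly when $\min(\eta_0-\delta(a),\tv{\psi_0}(a)-\frac12)>0$. Similarly, being a marked code for which $[s]$ satisfies a given statement is a strict inequality. So transfer applies under all these hypotheses.

For a symmetric code in $R$, Lemma \ref{lem:code}\,(4) shows that $Y_a$ is finite and $G_a=\Sym(Y_a)$. Now let $a$ be a symmetric code in $N\equiv R$. By transfer, $(G_a,H_a)$ satisfies every statement without free variables which is true in all the pairs $(\Sym(n),\Sym(n-1))$, $n\ge1$.
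\end{remark}

In finite symmetric groups, statements can compare cardinalities. For subsets $E,E'$ of a finite set $Y$ and integers $0\le j\le l$ with $l\geq 1$, we have the following.
\begin{itemize}
\item[(a)] $|E|\le|E'|$ if and only if $gE\subset E'$ for some $g\in\Sym(Y)$.
\item[(b)] $|E|\le\frac jl|Y|$ if and only if there are $g_1,\dots,g_l\in\Sym(Y)$ such that each point belongs to $g_iE$ for at most $j$ indices $i$.
\end{itemize}
For the ``only if'' part of (b), arrange $Y$ in a circle and place $l$ arcs of length $|E|$ one after another. In particular, $\fix(g)\le j/l$ is expressed by a statement.

\subsection{The Permutation Representation}
Let $Y$ be a finite set. We call a representation $\pi$ of $\Sym(Y)$ in $R$ {\it natural} if $\tau(\pi(g))=\fix(g)$ for all $g$. For a marked code $(a,s)$ in $R$, put
\[O(a,s)=\big\{(\pi([s_1]),\dots,\pi([s_m]));\ \pi\text{ is a natural representation of }G_a\big\}.\]
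The error in a code is fixed, but this set can be defined to any precision.

\begin{theorem}\label{thm:natural}
For every $\varepsilon>0$ there is a formula $\Phi(y;a,s)\ge0$ such that
\[\dist(y,O(a,s))-\varepsilon\le\Phi(y;a,s)\le\dist(y,O(a,s))\]
for all marked codes $(a,s)$ in $R$ and all $y\in U(R)^m$.
\end{theorem}

The proof rests on two lemmas. The first says that the character determines the natural representation uniformly in the size of $Y$.

\begin{lemma}\label{lem:character}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $n\ge1$, and let $\pi$ be a representation of $\Sym(n)$ in $R$ with $|\tau(\pi(g))-\fix(g)|\le\eta$ for all $g$. Then there is a natural representation $\pi'$ with $\|\pi(g)-\pi'(g)\|_2\le\varepsilon$ for all $g$.
\end{lemma}
\begin{proof}
Index the irreducible representations by the partitions $\nu$ of $n$. A natural representation has weight $1/n$ at $(n)$ and weight $1-1/n$ at $(n-1,1)$. For fixed $n$, the weights depend continuously on the character. By (\ref{eq:weights}), it therefore suffices to show that the weight $\mu$ of $\pi$ at $(n-1,1)$ tends to $1$ as $n\to\infty$ and $\eta\to0$.

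For $j\le n/2$, let $P_j\in\mathbb C\Sym(n)$ be the average over the subgroup $\Sym(n-j)$. Let $t_\nu(j)$ be the normalized trace of $P_j$ in the representation $\nu$. Write $f^\nu$ for the number of standard tableaux of shape $\nu$. Put $k=n-\nu_1$, and let $\bar\nu$ be $\nu$ without its first row.

By the branching rule \cite{Sagan}, the rank of $P_j$ in $\nu$ is the number of standard tableaux of skew shape $\nu/(n-j)$, and it is $0$ if $k>j$. Since $n-j\ge\nu_2$, the first row of this skew shape shares no column with the other rows. Hence
\[t_\nu(j)=\binom jk\frac{f^{\bar\nu}}{f^\nu}.\]
Take $j=\lfloor n/16\rfloor$. If $k\ge2$, then
\[t_\nu(j)\le8^{-k}t_\nu(8j)\le\tfrac1{64}.\]
If $k=1$, then $t_\nu(j)=j/(n-1)$.

Averaging the hypothesis over $\Sym(n)$ shows that the weight of $\pi$ at $(n)$ is at most $\eta+1/n$. Averaging over $\Sym(n-j)$ gives $\tau(\pi(P_j))\ge j/n-\eta$. Therefore
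\[\frac jn-\eta\le\eta+\frac1n+\mu\,\frac j{n-1}+\frac{1-\mu}{64}.\]
Since $j/n\to\frac1{16}$, this forces $\mu\to1$.
\end{proof}

\begin{lemma}\label{lem:graph}
There is a formula $K(x,y;a,q)\ge0$ with the following property. For every code $a$ in $R$ and every representation $\pi$ of $G_a$ in $R$, there is $q$ such that
\[\|y-\pi([x])\|_2\le K(x,y;a,q)\le4\|y-\pi([x])\|_2,\qquad x\in X_a,\ y\in U(R).\]
\end{lemma}
\begin{proof}
Put
\[K(x,y;a,q)=4\inf_{x'}\big(D_2((x',y);q)+1-\chi_a(x')\tv{x=x'}\big).\]
By Lemmas \ref{lem:code} and \ref{lem:ulam}, there is a representation $\pi_0$ of $G_a$ with $\|\pi_0(g)-\rho(g)\|_2\le231\eta_0$. Then $\pi_0(g)$ belongs to the class $g$, and $\chi_a(\pi_0(g))=1$. Choose $q$ so that $D_2(\cdot\,;q)$ is the distance to the finite group $\{(\pi_0(g),\pi(g));\ g\in G_a\}$.

Let $g=[x]$. Taking $x'=\pi_0(g)$ gives the upper bound. For the lower bound, consider any $x'$. If $\chi_a(x')\tv{x=x'}=0$, the expression under the infimum is at least $1$. Otherwise $x'$ lies in the class $g$, so $\|x'-\pi_0(h)\|_2\ge0.97$ for $h\ne g$. The expression is then at least $\min(0.97,\|y-\pi(g)\|_2)$. In both cases it is at least $\frac14\|y-\pi(g)\|_2$.
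\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:natural}]
Let $l$ be a large integer, to be chosen in terms of $\varepsilon$. Using (b) and Lemma \ref{lem:translate}, define
\[f_l(x;a)=\frac1l\sum_{j=0}^{l-1}\tv{\fix(x)>j/l}.\]
For a symmetric code $a$ in $R$ and $x\in X_a$, we have $|f_l(x;a)-\fix([x])|\le1/l$. We suppress $a,q$ in $K$, and let $\Theta(y,q;a,s)\ge0$ be the maximum of
\begin{align*}
\Theta_1&=\sup_x\ \chi_a(x)\inf_zK(x,z),\\
\Theta_2&=\sup_{x_1,x_2,x_3,z_1,z_2,z_3}\ \tv{x_1x_2=x_3}\prod_{j=1}^3\chi_a(x_j)\cdot\Big(\|z_1z_2-z_3\|_2-\sum_{j=1}^3K(x_j,z_j)\Big),\\
\Theta_3&=\sup_{x,z}\ \chi_a(x)\big(|\tau(z)-f_l(x;a)|-\tfrac1l-K(x,z)\big),\\
\Theta_4&=\max_{1\le i\le m}K(s_i,y_i).
\end{align*}
Put $\Psi(y;a,s)=l\inf_q\Theta(y,q;a,s)$. Let $(a,s)$ be a marked code in $R$. By Lemma \ref{lem:graph}, $\Psi$ vanishes on $O(a,s)$.

\medskip\noindent\textbf{Claim.} If $l$ is large enough, independently of $(a,s)$, then $\Psi(y;a,s)<1$ implies $\dist(y,O(a,s))\le\varepsilon$.

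Choose $q$ with $\Theta<1/l$. By $\Theta_1$, for each $g\in G_a$ there is a unitary $z_g$ with $K(\rho(g),z_g)<1/l$. By $\Theta_2$ and $\Theta_3$,
\[\|z_gz_h-z_{gh}\|_2\le4/l,\qquad|\tau(z_g)-\fix(g)|\le4/l.\]
In particular $\|z_e-1\|_2\le4/l$ for the unit $e$ of $G_a$. Apply $\Theta_2$ to the triple $(s_i,\rho(e),\rho([s_i]))$ and use $\Theta_4$. This gives $\|y_iz_e-z_{[s_i]}\|_2\le4/l$, so $\|y_i-z_{[s_i]}\|_2\le8/l$. Lemma \ref{lem:ulam} now provides a representation $\pi$ of $G_a$ with
\[|\tau(\pi(g))-\fix(g)|\le136/l,\qquad\|y_i-\pi([s_i])\|_2\le140/l.\]
The Claim follows from Lemma \ref{lem:character}.

\medskip
Finally, put $\Phi(y;a,s)=\inf_{y'}\big(d(y,y')+2\Psi(y';a,s)\big)$. The upper bound holds because $\Psi$ vanishes on $O(a,s)$. The lower bound follows from the Claim and the fact that $d\le2$.
\end{proof}

\section{Non-Hyperfinite Factors with the Tracial Theory of $R$}\label{sec:models}
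The aim of this section is to turn the approximate actions of Proposition \ref{prop:models} into an exact representation.

\begin{theorem}\label{thm:exact}
Let $N$ be a non-hyperfinite {\rm II}$_1$ factor with $N\equiv R$. Then there is a homomorphism $\theta\colon\Lambda\to U(N)$ with $\re\tau(\theta(w))\le\frac12$.
\end{theorem}

The failure of hyperfiniteness enters only through the following proposition.

\begin{proposition}\label{prop:infinite}
Let $N$ be as in Theorem \ref{thm:exact}. Then $N$ contains a symmetric code $a$ for which $Y_a$ is infinite.
\end{proposition}
\begin{proof}
For $x=(x_1,\dots,x_k)$ and $a=(p,p')$, define the formula
\[\ell(x;a)=\max_i\sup_z\Big(\|[x_i,z]\|_2-2\sup_y\big(\|[y,z]\|_2-2D(y)\big)\Big).\]

\noindent\textbf{Step 1.} For every $k$, the following holds in $R$, and hence in $N$:
\begin{equation}\label{eq:cover}
\sup_x\inf_a\max\big(\delta(a),\ 1-\tv{\psi_0}(a),\ \ell(x;a)\big)=0.
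\end{equation}

Let $x\in U(R)^k$ and $\varepsilon>0$. Choose a subfactor $B\cong M_j(\mathbb C)$ of $R$ such that each $x_i$ is within $\varepsilon$ of a contraction in $B$. Let $\pi$ be a representation of $\Sym(n)$ in $R$ with $\tau(\pi(g))=0$ for $g\ne1$. Put $F=\pi(\Sym(n))$, and let $A$ be the linear span of $F$.

The algebra $A$ has at most $2^n$ simple summands, and the unit of a summand of size $f$ has trace $f^2/n!$. So for large $n$, the summands of size at most $j/\varepsilon^2$ have total trace at most $\varepsilon^2$. It follows that $A$ contains a copy of $M_j(\mathbb C)$ whose unit has trace at least $1-2\varepsilon^2$. After conjugating $\pi$, we may assume that this copy is $Be$ for a projection $e\in B'\cap R$. Each $x_i$ is then within $3\varepsilon$ of a contraction in $A$. Hence for $z\in U(R)$,
\[\|[x_i,z]\|_2\le6\varepsilon+2\|z-E_{A'\cap R}(z)\|_2\le6\varepsilon+2\max_{y\in F}\|[y,z]\|_2.\]
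By Proposition \ref{prop:distance}, choose $a$ so that $D$ and $D'$ are the distances to $F$ and to $\pi(\Sym(n-1))$. Distinct elements of $F$ are at distance $\sqrt2$. Thus $\delta(a)=0$, the code $a$ is symmetric, and $\ell(x;a)\le6\varepsilon$.

\medskip\noindent\textbf{Step 2.} If $Y_a$ is finite for every symmetric code $a$ in $N$, then $N$ is hyperfinite.

Let $x\in U(N)^k$ and $0<\eta\le\eta_0$. By (\ref{eq:cover}) there is a symmetric code $a$ in $N$ with $\delta(a)<\eta$ and $\ell(x;a)<\eta$. The group $G_a$ acts faithfully on $Y_a$, so it is finite. By Lemmas \ref{lem:code} and \ref{lem:ulam}, there is a representation $\pi$ of $G_a$ in $N$ with $\|\pi(g)-\rho(g)\|_2\le231\eta$. Let $A$ be the linear span of $\pi(G_a)$.

By (C1) and Lemma \ref{lem:code}\,(1), every $y\in U(N)$ is within $D(y)+4\eta$ of some $\rho(g)$. So for $z\in U(A'\cap N)$ we have $\|[y,z]\|_2\le2D(y)+470\eta$. Since $\ell(x;a)<\eta$, this gives $\|[x_i,z]\|_2\le941\eta$. By (\ref{eq:bicomm}), $\|x_i-E_A(x_i)\|_2\le941\eta$ for all $i$. As $x$ and $\eta$ were arbitrary, $N$ is hyperfinite.
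\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Call an $m$-tuple $\sigma$ of permutations of a finite set {\it optimal} if $\fix(w(\sigma))\le\frac12$, and $|E(\sigma)|\le|E(\sigma')|$ for every $\sigma'$ with $\fix(w(\sigma'))\le\frac12$. There are finitely many relators, so by (a) and (b) optimality is expressed by a single statement $\psi_1(\sigma)$. By Proposition \ref{prop:models}, optimal tuples exist on every finite set with at least $n_1$ points. On a set with at least $n_l$ points, an optimal tuple satisfies
\begin{equation}\label{eq:optimal}
\fix(r(\sigma))\ge1-1/l\quad\text{for every defining relator }r.
\end{equation}

Let $a$ be given by Proposition \ref{prop:infinite}. The statement ``if $|Y|\ge n_1$, then some $\sigma$ satisfies $\psi_1$'' holds in all finite symmetric groups. By Remark \ref{rem:pseudofinite} it holds in $(G_a,H_a)$. So there is a marked code $(a,s)$ in $N$ such that $[s]$ satisfies $\psi_1$.

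Let $\Phi_k$ be the formula of Theorem \ref{thm:natural} for $\varepsilon=2^{-k}$. We omit the marked code from its notation. For every marked code in $R$ and every $y\in U(R)^m$, that theorem gives
\[\inf_{y'}\max\big(\Phi_{k+1}(y'),\ d(y,y')-\Phi_k(y)-2^{-k}\big)\le0.\]
By transfer, this holds for $(a,s)$ in $N$. Starting from any $y^{(1)}\in U(N)^m$, we can therefore choose $y^{(k)}\in U(N)^m$ recursively so that
\[\Phi_{k+1}(y^{(k+1)})<2^{-k-1},\qquad d(y^{(k)},y^{(k+1)})\le\Phi_k(y^{(k)})+2^{-k+1}.\]
This is a Cauchy sequence. Let $y^{(\infty)}\in U(N)^m$ be its limit.

Let $L$ bound the lengths of $w$ and of the defining relators. Consider a marked code in $R$ which satisfies $\psi_1$ and the statement $|Y|\ge n_l$. By (\ref{eq:optimal}) and Theorem \ref{thm:natural}, for all $y$, all $k$ and all defining relators $r$,
\begin{align*}
\re\tau(r(y))&\ge1-\tfrac1l-L\big(\Phi_k(y)+2^{-k}\big),\\
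\re\tau(w(y))&\le\tfrac12+L\big(\Phi_k(y)+2^{-k}\big).
\end{align*}
These inequalities transfer to $N$. Since $Y_a$ is infinite, they apply to $(a,s)$ for every $l$. Put $y=y^{(k)}$, and let $k$ and $l$ tend to infinity. We obtain $\re\tau(r(y^{(\infty)}))\ge1$, that is, $r(y^{(\infty)})=1$, for every defining relator $r$. So $y^{(\infty)}$ defines a homomorphism $\theta\colon\Lambda\to U(N)$, and $\re\tau(\theta(w))\le\frac12$.
\end{proof}

\section{The Norm Ultrapower Determines $R$}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $M$ be a von Neumann algebra such that $M_{\cU}\cong R_{\cV}$ for some ultrafilters $\cU,\cV$. Then $M$ is a hyperfinite {\rm II}$_1$ factor. In particular, if $M$ has separable predual, then $M\cong R$.
\end{theorem}

We first combine the results of \S\ref{sec:obstruction} and \S\ref{sec:models}.

\begin{proposition}\label{prop:noembedding}
Let $N$ be a non-hyperfinite {\rm II}$_1$ factor with $N\equiv R$. Then there is no unital $*$-homomorphism from $N$ to a norm ultrapower of $R$.
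\end{proposition}
\begin{proof}
Suppose that $\iota\colon N\to R_{\cV}$ is one. Since $N$ has only one tracial state, $\tau_{\cV}\circ\iota=\tau$. Let $\theta$ be given by Theorem \ref{thm:exact}. Then $\re\tau_{\cV}(\iota(\theta(w)))\le\frac12$, which contradicts Theorem \ref{thm:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:basic}\,(1) and (2), $M$ is a finite factor. It is infinite-dimensional because $M_{\cU}$ is. So it is of type II$_1$, and $M\equiv R$ by Lemma \ref{lem:basic}\,(3). Since $M$ embeds unitally into $M_{\cU}\cong R_{\cV}$, Proposition \ref{prop:noembedding} shows that $M$ is hyperfinite.
\end{proof}

\begin{corollary}\label{cor:question}
There are continuum many non-isomorphic {\rm II}$_1$ factors $N$ with separable predual such that $N\equiv R$ and $N\not\equiv_{\mathrm{C}^*}R$. In particular, Question \ref{q:KE} has an affirmative answer.
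\end{corollary}
\begin{proof}
By \cite{FHS3} there are continuum many non-isomorphic factors $N\equiv R$ with separable predual. By Theorem \ref{thm:main}, only $R$ itself satisfies $N\equiv_{\mathrm{C}^*}R$.
\end{proof}

\begin{corollary}\label{cor:semifinite}
Let $P$ be an injective semifinite factor and $M$ a von Neumann algebra, both with separable predual. If $M\equiv_{\mathrm{C}^*}P$, then $M\cong P$.
\end{corollary}
\begin{proof}
Fix an isomorphism $M_{\cU}\cong P_{\cV}$. By Lemma \ref{lem:basic}, $M$ is a factor, and it is finite exactly when $P$ is. The case of a matrix algebra is trivial, and the case $P=R$ is Theorem \ref{thm:main}. By \cite{Connes}, it remains to treat $P=\mathbb B(\ell^2)$ and $P=R\overline\otimes\mathbb B(\ell^2)$. In both cases $M$ is infinite.

A projection $e\in P$ corresponds to a family of projections $f_i\in M$ with $\prod_{\cU}f_iMf_i\cong(ePe)_{\cV}$. If $P=\mathbb B(\ell^2)$, take $e$ minimal. Then $\cU$-almost all $f_i$ are minimal, so $M\cong\mathbb B(\ell^2)$.

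If $P=R\overline\otimes\mathbb B(\ell^2)$, take $e$ finite and non-zero. By Lemma \ref{lem:basic}\,(1), $M$ contains a non-zero finite projection $f$. Now argue in the other direction. We have $(fMf)_{\cU}\cong\prod_{\cV}e_iPe_i$ for projections $e_i\in P$, and $\cV$-almost all $e_i$ are finite and non-zero. For these, $e_iPe_i\cong R$. Thus $(fMf)_{\cU}\cong R_{\cV}$, and $fMf\cong R$ by Theorem \ref{thm:main}. Hence $M\cong R\overline\otimes\mathbb B(\ell^2)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} needs the assumption that $M$ is a von Neumann algebra, since $R$ has norm-separable elementary C$^*$-subalgebras. Completeness in $\|\cdot\|_2$ is what produces the exact representation in Theorem \ref{thm:exact}. The obstruction in \S\ref{sec:obstruction} depends on finiteness, and the method gives no information about factors of type III.
\end{remark}

\end{document}
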